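\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,appendix}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cx}{\preceq_{\mathrm{cx}}}
\newcommand{\vb}{\bar v}

\title{Exact equilibria of the Colonel Blotto game with private budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Colonel Blotto game, players divide fixed budgets among several battlefields. Private budgets have been analyzed for special priors, or in the General Lotto relaxation, where a budget binds only in expectation. In this paper, we construct exact equilibria of the Blotto game itself. If two players draw their budgets independently from a common prior, our construction works for every prior, provided that no battlefield holds more than a fraction $\sqrt2-1$ of the total value. In particular, three equal battlefields suffice. With $N$ players it works for every prior once this fraction is at most $(\sqrt2-1)/N$, and it can fail with $N$ equal battlefields. For two players with different priors, we give the equilibrium payoff under explicit conditions, in closed form when one budget is public. In all of these cases the hard budget constraint costs nothing relative to the relaxation. We then show that this equivalence has a limit: a rare budget type can break it however many battlefields there are, even if all budgets are within a factor of five of each other.
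\end{abstract}

\section{Introduction}

Competitors rarely know each other's means. A campaign sees only part of its rival's funding, a firm must guess at a rival's advertising budget, and a network defender cannot count the attacker's machines. Each of them must nevertheless commit resources on many fronts at once, and none can spend more than it has. A basic question is how to allocate a budget that is both private and binding.

The standard model of such competition is the Colonel Blotto game \cite{Borel,Gross,Roberson}. Its budget constraint must hold for every realized allocation, which makes equilibria difficult to construct. Much of the literature therefore studies the General Lotto game, in which the constraint holds only on average \cite{Myerson,Hart,KR21}. Paarporn, Chandan, Alizadeh and Marden \cite{PCAM} solved the two-player Lotto game in which one budget is public and the other takes one of two private values. They asked about more budget types and about uncertainty on both sides.

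In this paper, we take up these questions in the Blotto game, without the relaxation. We allow arbitrary priors, unequal battlefield values and, under a common prior, any number of players. Private budgets change the main technical problem. With public budgets, one must correlate the bids on different battlefields so that their total is constant. With private budgets, the total must instead reproduce a prescribed distribution, namely the prior.

\subsection{Contributions}

Below, $\vb$ is the largest share of the total value held by one battlefield, and $\theta\triangleq\sqrt2-1$.

\vspace{2mm}
\noindent{\bf Equilibria for every common prior.} Our main result (Theorem \ref{thm:common}) gives a symmetric equilibrium of the $N$-player Blotto game for every prior on $[0,\infty)$. It requires $\vb\le\theta$ if $N=2$ and $\vb\le\theta/N$ if $N\ge3$. These conditions do not involve the prior, which may have atoms, gaps, arbitrarily small budgets or an infinite mean. For finitely supported priors, the distribution of bids comes from an explicit recursion. The number of equal battlefields that we need is the least possible for this construction when $N=2$, and is within a factor of about $2.42$ of the least possible in general (Proposition \ref{prop:few}).

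\vspace{2mm}
\noindent{\bf Equilibrium payoffs for different priors.} For two players, Theorem \ref{thm:different} gives the equilibrium payoff of the Blotto game in three settings: one public budget against an arbitrary bounded prior, two finitely supported priors, and two priors that put enough mass near a common upper bound. The first setting shows that the payoffs of \cite{PCAM} can be secured without ever overspending.

\vspace{2mm}
\noindent{\bf A limit of the Lotto relaxation.} With public budgets, the two games have the same payoff whenever $\vb$ is small compared with the budget ratio. We show that no statement of this kind holds for two different priors (Proposition \ref{prop:rare}).

\subsection{Related works}

With complete information, Roberson \cite{Roberson} solved the two-player game on $n\ge3$ equal battlefields. Perchet, Rigollet and Le Gouic \cite{PRG} determined when the Lotto marginals can be coupled under hard budgets, and Bichler and Ghosh \cite{BG} recently gave exact samplers and a general approximation scheme. Boix-Adser\`a, Edelman and Jayanti \cite{BEJ} constructed multiplayer equilibria for equal, public budgets. A recent survey is \cite{PM}.

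The closest work on private budgets in the Blotto game is that of Adamo and Matros \cite{AM}. Under a concavity assumption on a common prior, they find a pure equilibrium in which budgets are split in proportion to battlefield values. This split is not an equilibrium for, say, three players with uniformly distributed budgets. To our knowledge, no equilibrium construction for general priors has been given, even for two players. Private battlefield values, which we do not consider, are studied in \cite{KR11,EK}.

Feng and Hobson \cite{FH} solved a symmetric two-player gambling contest with a random initial endowment. That contest is equivalent to a Lotto game with a common prior. For $N=2$ and a prior with finite mean, our distribution of bids is theirs, and our recursion extends their structure of concave distributions to $N$ players.

Our couplings rest on the joint mixability theorem of Wang and Wang \cite{WW}. Mao, Wang and Wang \cite{MWW} proved that the average of $n\ge3$ dependent uniform variables can have any law below the uniform one in convex order. The case $n=2$ is different \cite{MWW,CK}. For two players and equal battlefields, Theorem \ref{thm:common} can essentially be obtained by combining \cite{FH} with \cite{MWW}, although we have not seen this observed. Unequal values, more players and different priors need the new couplings of Section \ref{sec:coupling}. Two devices in our proofs are borrowed. The reduction to two-point laws is the bi-pooling principle of \cite{KMS,ABSY}. Rounding a mixture until one coordinate is fractional, and then conditioning on that coordinate, is used for public budgets in \cite{PRG,BG}.

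\section{Equilibrium characterizations}

We first define the game. We then state our results for a common prior and for different priors. Throughout, a law on the real line is identified with its distribution function.

\subsection{Colonel Blotto games with private budgets}

There are $N\ge2$ players and $n$ battlefields with values $v_j>0$, where $\sum_jv_j=1$. Let $\vb\triangleq\max_jv_j$. Each player privately observes its own budget, or \emph{type}. Budgets are independent, and their laws are common knowledge. We write the amount sent to battlefield $j$ as $v_jx_j$, and call $x_j\ge0$ the \emph{bid} on $j$. The highest bid wins the value $v_j$, and ties are split equally.

A strategy for a player with prior $\mu$ is a joint law of $(a,X_1,\dots,X_n)$ such that $a\sim\mu$, $X_j\ge0$ and
\begin{equation}\label{eq:hard}
\sum_{j=1}^nv_jX_j\le a\quad\text{almost surely}.
\end{equation}
The General Lotto game replaces \eqref{eq:hard} by $\E[\sum_jv_jX_j\mid a]\le a$. In either game, a strategy profile is an \emph{equilibrium} if almost every type of every player maximizes the expected value that it wins. The law of $X_j$, averaged over types, is called the $j$th \emph{marginal}. Opponents are affected only by the marginals.

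\subsection{Equilibria under a common prior}\label{sec:common}

We first describe the marginal for a finitely supported prior $\mu$. Let $0<a_1<\dots<a_k$ be its positive atoms. Put $y_0=\mu(\{0\})$, $I_0=0$, $y_i=\mu([0,a_i])$ and $I_i=\int_{[0,a_i]}a\,d\mu$. We build a quantile function $Q$, starting from $Q=0$ on $[0,y_0]$ and $i=0$. While $i<k$, compute
\begin{equation}\label{eq:gamma}
\gamma=\min_{i<h\le k}\ \frac{I_h-I_i-Q(y_i)(y_h-y_i)}{\int_{y_i}^{y_h}(u^{N-1}-y_i^{N-1})\,du}.
\end{equation}
Let $h$ be the largest minimizer, set
\begin{equation}\label{eq:Q}
Q(u)=Q(y_i)+\gamma\,(u^{N-1}-y_i^{N-1}),\qquad y_i\le u\le y_h,
\end{equation}
and continue with $i=h$. We call the types $a_{i+1},\dots,a_h$ a \emph{block}. Let $F_\mu$ be the law with quantile function $Q$.

\begin{theorem}\label{thm:common}
Let all $N$ players have the same prior $\mu$, an arbitrary law on $[0,\infty)$. Suppose that
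\[
\vb\le\sqrt2-1\ \text{ if }N=2,\qquad \vb\le\frac{\sqrt2-1}{N}\ \text{ if }N\ge3 .
\]
Then the Colonel Blotto game has a symmetric equilibrium with the following properties.
\begin{enumerate}[label=(\roman*)]
\item All marginals equal one law $F$, and $F^{N-1}$ is concave on $[0,\infty)$.
\item Budgets are spent exactly, and type $a>0$ earns $F(a)^{N-1}$.
\item The profile is also an equilibrium of the General Lotto game.
\end{enumerate}
If $\mu$ is finitely supported, then $F=F_\mu$. In general, $F$ is a weak limit of laws $F_{\mu_t}$, where the $\mu_t$ are finitely supported and converge to $\mu$.
\end{theorem}

With equal battlefields, the theorem applies to $n\ge3$ for two players and to $n\ge(1+\sqrt2)N$ in general. The types in a block share an interval of bids on which the probability of winning is affine. Together they fill this interval so as to produce $F$, while each of them spends exactly its own budget. The proof is in Appendix \ref{app:common}.

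As an example, let $N\ge3$ and let $\mu$ be uniform on $[0,1]$. The quantile functions $u$ and $Nu^{N-1}/2$ have equal integrals and cross once. The same proof then applies directly with $F(x)=(2x/N)^{1/(N-1)}$ on $[0,N/2]$, and type $a$ earns $2a/N$.

\subsection{Equilibrium payoffs under different priors}

Now let two players $\mca$ and $\mcb$ have budgets $a\sim\mu$ and $b\sim\nu$. Let $\mathcal K(\nu)$ be the set of distribution functions $G$ on $[0,\infty)$ that are concave there and satisfy
\[
\int_0^t(1-G(x))\,dx\le\E\min\{b,t\}\quad\text{for all }t\ge0.
\]
Define
\begin{equation}\label{eq:V}
V(\mu,\nu)\triangleq\inf_{G\in\mathcal K(\nu)}\int G\,d\mu .
\end{equation}

\begin{theorem}\label{thm:different}
Let $\mu$ and $\nu$ be supported in $[m,M]$, where $m>0$. Suppose that one of the following holds, with $\pi\in(0,1]$.
\begin{enumerate}[label=(\alph*)]
\item The budget of $\mcb$ is a public constant $B$, and $\vb\le\min\{\sqrt2-1,\ \frac{m}{2M}\}$.
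\item Both priors are finitely supported, every type has probability at least $\pi$, and $\vb\le\frac{\pi m}{4M}$.
\item Both priors give the interval $(x,M]$ probability at least $\pi(1-x/M)$ for every $x\in[0,M]$, and $\vb\le\min\{\frac1{10}\sqrt{\pi m/M},\ \frac m{2M}\}$.
\end{enumerate}
Then the Colonel Blotto game has an equilibrium that is also an equilibrium of the General Lotto game. In both games, the unique equilibrium payoff to $\mca$ is $V(\mu,\nu)$. In case (a),
\begin{equation}\label{eq:onesided}
V(\mu,\delta_B)=\check h(2B),\qquad h(s)\triangleq\E\min\{1,a/s\},\quad h(0)\triangleq1,
\end{equation}
where $\check h$ is the greatest convex minorant of $h$ on $[0,\infty)$.
\end{theorem}

Case (a) is the information structure of \cite{PCAM}, with any number of types and with hard budgets. When both budgets are public, $\vb\le m/(2M)$ is exactly the condition for the Lotto marginals to be feasible in the Blotto game \cite{PRG}. Thus, for $m/M\le2\theta$, making one budget private requires no additional battlefields. The tail condition in (c) holds, for some $\pi$, for any two priors with densities bounded away from zero on $[m,M]$. The proof is in Appendix \ref{app:different}.

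\section{The coupling problem}\label{sec:coupling}

Both theorems require bids with a given marginal $F$ whose weighted sum has a given law. Call a law $\mu$ \emph{attainable from $F$} if there are random variables $X_1,\dots,X_n$, each with law $F$, such that $\sum_jv_jX_j\sim\mu$. By Jensen's inequality, this requires $\mu\cx F$, meaning that $\int\psi\,d\mu\le\int\psi\,dF$ for all convex $\psi$. We show that this condition is sufficient for the marginals that arise in equilibrium.

A compactly supported law $H$ is \emph{decreasing} if its quantile function is convex. Equivalently, $H$ consists of a possible atom at the left end of its support and a nonincreasing density to the right of that point. We write $\ell(H)$ for the left end, $d(H)$ for the length of the support, and $c(H)$ for the mean of $H$ minus $\ell(H)$. Note that $c(H)\le d(H)/2$.

Let $F$ be decreasing with support $[\ell,T]$, where $\ell<T$. For $\ell\le u<w\le T$, let $F_{uw}$ be $F$ conditioned on $(u,w]$, and define
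\[
\kappa(F)\triangleq\inf_{\ell\le u<w\le T}\frac{c(F_{uw})}{w-u}.
\]

\begin{theorem}\label{thm:coupling}
Let $F$ be as above. Suppose that $\vb\le\theta\kappa(F)$, or that $F$ has constant density on $(\ell,T)$ and $\vb\le\theta$. Let $\mu\cx F$. If $F$ has an atom at $\ell$, suppose also that $\mu$ is supported in $[\ell+\vb(T-\ell),T]$. Then $\mu$ is attainable from $F$.
\end{theorem}

For uniform $F$ and equal weights, this is the theorem of \cite{MWW}. The proof is in Appendix \ref{app:coupling}. The constant $\sqrt2-1$ comes from two separate calculations there, one for each hypothesis.

\section{Comparison with the General Lotto relaxation}\label{sec:limits}

In this section, we examine the conditions on $\vb$. With equal public budgets, $N$ equal battlefields are enough to implement the $N$-player Lotto equilibrium \cite{BEJ}. Private budgets need more.

\begin{proposition}\label{prop:few}
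Suppose there are $n\le N$ equal battlefields. There is a prior $\mu$ with at most two atoms such that no strategy satisfying \eqref{eq:hard} has all marginals equal to $F_\mu$.
\end{proposition}

\begin{proof}
Let $F(x)=x^{1/(N-1)}$ on $[0,1]$. Its conditional mean on $[0,r]$ is $r/N$. If $n<N$, take $\mu=\delta_{1/N}$. Then $F_\mu=F$, but no bid can exceed $n/N<1$.

Let $n=N$. Choose $b<1$ with $Nb-(N-1)>1/N$. Choose $a<1/N$ so close to $1/N$ that, with $r=Na$, the mean $b'$ of $F_{r1}$ exceeds $b$. Let $\mu=p\delta_a+(1-p)\delta_b$ have mean $1/N$. Then
\[
p=\frac{b-1/N}{b-a}<\frac{b'-1/N}{b'-a}=F(r).
\]
The first step of \eqref{eq:gamma} gives $\gamma=\min\{r/p^{N-1},1\}=1$, so $F_\mu=F$.

Suppose a strategy has these marginals. Expected spending equals the expected budget, so both types spend everything. The low type's bids are at most $r$, and the high type's bids are at least $Nb-(N-1)>a$. We have
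\[
\frac1N\sum_j\E\big[(X_j-a)\mathbf 1\{X_j\le r\}\big]=\int_0^r(x-a)\,dF=0,
\]
and the low type contributes zero to this sum. Hence the high type never bids in $[0,r]$. This gives $p=F(r)$, a contradiction.
\end{proof}

The thresholds in Theorem \ref{thm:common} and Theorem \ref{thm:different}(a) do not depend on how likely the types are. For two different priors, such a dependence cannot be avoided, and the payoff itself is at stake.

\begin{proposition}\label{prop:rare}
For any battlefield values with $\vb\le1/3$, there are two-point priors $\mu,\nu$ on $[1,5]$ such that no Blotto strategy guarantees $\mca$ the Lotto equilibrium payoff. In particular, the Blotto game has no equilibrium with that payoff.
\end{proposition}

\begin{proof}
Let $\eta>0$ be small and let $r=2+\eta$. Let $G$ have density $1/4$ on $[0,2]$ and $1/8$ on $[2,6]$. Let $F$ have density $f=(1-\eta^2)/r$ on $[0,r]$ and $\eta^2/(6-r)$ on $[r,6]$. Both distribution functions are concave.

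Obtain $\mu$ from $F$ by collapsing $[0,2]$ and $(2,6]$ to their conditional means $a_1=1$ and $a_2$. Obtain $\nu$ from $G$ by collapsing $[0,r]$ and $(r,6]$ to their conditional means $b_1\ge1$ and $b_2=4+\eta/2$. Let each type bid according to its own piece of $F$ or $G$. The opponent's distribution function is concave and is affine on that piece, so this is a Lotto equilibrium. Its payoff is $V=\int G\,d\mu$. By Lemma \ref{lem:WW}, $\mcb$ can play its strategy under \eqref{eq:hard}.

Suppose a Blotto strategy guarantees $\mca$ at least $V$. Against the strategy of $\mcb$ above, each type of $\mca$ must achieve equality in $\sum_jv_jG(X_j)\le G(a)$. So the low type bids in $[0,2]$, and the high type bids in $[2,6]$ with $\sum_jv_jX_j=a_2$. A direct computation gives
\[
a_2-2=\eta\,\frac{f+4+\eta}{2(f+\eta)},
\]
which exceeds $\eta$ and tends to $0$ with $\eta$. For small $\eta$, all bids of $\mca$ are therefore at most $2+(a_2-2)/\min_jv_j<4$, while the high type always has a bid above $r$.

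The high type of $\mcb$ bids uniformly on $[r,6]$, so it loses some battlefield with positive probability. By bidding $b_2$ everywhere, it would win them all. This change pushes the payoff of $\mca$ below $V$, a contradiction.
\end{proof}

\section{Conclusion}

We constructed exact equilibria of the Colonel Blotto game with private budgets. Under a common prior, a bound on the largest battlefield is the only assumption needed. Under different priors, the Lotto payoff can be secured with hard budgets in three broad settings, but not always.

Several questions remain. For $N\ge3$, the least number of equal battlefields that implements $F_\mu$ for all priors lies between $N+1$ and $\lceil(1+\sqrt2)N\rceil$, and we have not determined it. We make no claim that the equilibrium strategies are unique. Finally, we have not solved the games of Proposition \ref{prop:rare}, whose equilibria, if they exist, must depart from the Lotto solution.

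\begin{appendices}

\section{Proof of the coupling theorem}\label{app:coupling}

This section proves Theorem \ref{thm:coupling}. We first give two criteria for a weighted sum to be constant. We then reduce the theorem to two-point laws and treat those directly.

\subsection{Joint mixability}

Laws $H_1,\dots,H_n$ are \emph{jointly mixable} if there are $X_j\sim H_j$ with $\sum_jv_jX_j$ constant. A single law $H$ is \emph{mixable} if $H,\dots,H$ are jointly mixable.

\begin{lemma}[Wang and Wang \cite{WW}]\label{lem:WW}
Decreasing laws $H_1,\dots,H_n$ are jointly mixable if $\sum_jv_jc(H_j)\ge\max_jv_jd(H_j)$. In particular, a decreasing law $H$ is mixable if $c(H)\ge\vb\,d(H)$.
\end{lemma}

This is the mean condition of \cite{WW} for monotone densities, applied to the variables $v_jX_j$. To allow atoms, discard constant coordinates and spread each remaining atom uniformly over $[\ell(H_j),\ell(H_j)+\varepsilon]$. This keeps $d(H_j)$ and increases $c(H_j)$. Then pass to a weak limit as $\varepsilon\to0$.

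\begin{lemma}\label{lem:split}
Let $H$ be decreasing with quantile function $Q$. For $y\in[0,1)$, let $H^y$ be the law of $Q(U)$ with $U$ uniform on $(y,1)$, and let $e(y)$ be its mean. Fix $p\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item If $e(0)\le b\le e(p)$, then $H=pH_-+(1-p)H_+$, where $H_+=H^y$ has mean $b$ for some $y\le p$, and $H_-$ is decreasing with $\ell(H_-)=\ell(H)$.
\item $e(p)-e(0)\ge p\,c(H)$.
\item $c(H^y)\ge c(H)-(e(y)-e(0))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate so that $Q(0)=\ell(H)=0$.

(i) Choose $y\le p$ with $e(y)=b$. Subtracting $(1-p)H^y$ from $H$ keeps the quantiles below $y$ and multiplies the rest by $(p-y)/(1-y)\in[0,1]$. The normalized remainder is decreasing and has the same left end.

(ii) Convexity gives $Q(pu)\le pQ(u)$. So the lowest $p$ quantiles have mean at most $p\,c(H)$, and $(1-p)(e(p)-e(0))\ge p(1-p)c(H)$.

(iii) Let $y>0$. By convexity, the slope of $Q$ over $[u,u+y(1-u)]$ is at least its slope over $[0,y]$. Hence
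\[
e(y)-e(0)=\int_0^1\big[Q(u+y(1-u))-Q(u)\big]du\ge Q(y)/2 .
\]
Since $c(H^y)=e(y)-Q(y)$ and $c(H)=e(0)$, the claim follows.
\end{proof}

The next lemma applies to densities that are not monotone.

\begin{lemma}\label{lem:mixture}
Let $H_0,H_1$ be decreasing laws with $d(H_0),d(H_1)\le D$, where $D>0$. Suppose that the mean of $H_1$ exceeds that of $H_0$ by $\Delta\ge0$, and that
\[
c\triangleq\min\{c(H_0),c(H_1)\}\ge\vb(D+\Delta).
\]
Then $(1-q)H_0+qH_1$ is mixable for every $q\in[0,1]$.
\end{lemma}

\begin{proof}
The vector $(q,\dots,q)$ is a convex combination of vertices of the polytope $\{z\in[0,1]^n:\sum_jv_jz_j=q\}$. It suffices to show that, for each vertex $z$, the laws $R_j=(1-z_j)H_0+z_jH_1$ are jointly mixable, because the constant sum is the same for all vertices. A vertex has at most one fractional coordinate. If it has none, Lemma \ref{lem:WW} applies.

Suppose that $z_i=p\in(0,1)$. Note that $v_i\le c/D\le1/2$, and put $\delta=v_i\Delta/(1-v_i)$. We have $\delta\le c$, since $v_i(\Delta+c)\le\vb(\Delta+D)\le c$. For each $j\ne i$, Lemma \ref{lem:split} gives a decomposition $R_j=pR_j^-+(1-p)R_j^+$ into decreasing laws. Their means differ from that of $R_j$ by $-(1-p)\delta$ and $p\delta$, and $c(R_j^\pm)\ge c-\delta$.

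With probability $p$, use $H_1$ in coordinate $i$ and the laws $R_j^-$ elsewhere. Otherwise use $H_0$ and the laws $R_j^+$. The resulting marginals are the $R_j$. By the choice of $\delta$, the weighted sum of the means is the same in both events. In both events, the weighted sum of the quantities $c(\cdot)$ is at least
\[
c-(1-v_i)\delta=c-v_i\Delta\ge\vb D .
\]
Lemma \ref{lem:WW} therefore makes the sum constant in each event.
\end{proof}

\subsection{Reduction to two-point laws}

The set of laws attainable from $F$ is convex and weakly closed. Collapsing the cells of a fine partition to their conditional means approximates $\mu$ by finitely supported laws that satisfy the same hypotheses. We may thus assume that $\mu$ has finite support $S$. We may further assume that it is an extreme point of the compact convex set of laws on $S$ that are $\cx F$.

Let its atoms be $a_1<\dots<a_k$, with cumulative masses $0=y_0<y_1<\dots<y_k=1$. In terms of quantile functions, $\mu\cx F$ says that $\int_0^y(Q_\mu-Q_F)\ge0$ for all $y$, with equality at $y=1$. This integral is concave in $y$ between consecutive points $y_i$, so the condition is equivalent to
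\begin{equation}\label{eq:tight}
\int_0^{y_i}(Q_\mu-Q_F)\ge0\quad(0\le i\le k),\qquad\text{with equality for }i=k .
\end{equation}

Two consecutive inequalities in \eqref{eq:tight}, say $i$ and $i+1$, cannot both be strict. Otherwise we could add
\[
\pm\varepsilon\,\big(a_{i+2}-a_{i+1},\ a_i-a_{i+2},\ a_{i+1}-a_i\big)
\]
to the masses of $a_i,a_{i+1},a_{i+2}$. This preserves their total mass and their mean, so it changes only those two inequalities. For small $\varepsilon$, it contradicts extremality.

Cut both quantile functions at the points $y_i$ where \eqref{eq:tight} is an equality, and normalize each piece. This gives pairs $\mu'\cx H$ in which $\mu'$ has at most two atoms. It suffices to attain each $\mu'$ from its $H$.

If $F$ has an atom at $\ell$, then all atoms of $\mu$ exceed $\ell$, so the atom of $F$ lies entirely in the first piece. Every other piece has the form $F_{uw}$. Under either hypothesis of the theorem we have $\vb\le\kappa(F)$, so every $F_{uw}$ is mixable. A piece that contains the atom is mixable by the support assumption on $\mu$. This settles the pieces in which $\mu'$ is a point mass.

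\subsection{Two-point laws}

Let $\mu'=p\delta_a+(1-p)\delta_b\cx H$ with $a<b$ and $0<p<1$. Let $[u,w]$ be the support of $H$ and let $d=w-u$. It suffices to write $H=pH_-+(1-p)H_+$ with mixable laws of means $a$ and $b$.

\vspace{1mm}
\noindent\underline{\textbf{Case 1}}: $a-u\ge\vb d$. This includes the piece with an atom. The convex order gives $e(0)\le b\le e(p)$, so we can use the decomposition of Lemma \ref{lem:split}(i). The law $H_-$ is mixable because $c(H_-)=a-u$. The law $H_+$ either has left end $u$, in which case $c(H_+)=b-u\ge\vb d$, or has the form $F_{u'w}$. It is mixable in both cases.

\vspace{1mm}
\noindent\underline{\textbf{Case 2}}: $a-u<\vb d$ and $\vb\le\theta\kappa$, where $\kappa=\kappa(F)$. Here $H=F_{uw}$. Choose $r\in(u,w)$ such that $H_-=F_{ur}$ has mean $a$. This law is mixable. By the convex order, $P\triangleq H(r)\ge p$. With $R=F_{rw}$, we have
\[
H-pH_-=\Big(1-\frac pP\Big)H+\frac{p(1-P)}{P}R .
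\]
So $H_+$ is a mixture of $H$ and $R$. We check Lemma \ref{lem:mixture} with $D=d$.

Put $\rho=(r-u)/d$. Since $\kappa\rho d\le a-u<\vb d$, we have $\rho<\theta$. The difference of the two means is $\Delta=\rho d+c(R)-c(H)\le d$. Therefore $c(H)\ge\kappa d\ge2\vb d\ge\vb(d+\Delta)$. Both $c(R)$ and $c(H)$ are at least $\kappa(1-\rho)d$, so
\[
c(R)-\vb\Delta=(1-\vb)c(R)+\vb\,c(H)-\vb\rho d\ \ge\ \kappa d\,(1-\theta-\theta^2)=\theta\kappa d\ \ge\ \vb d .
\]
Hence $H_+$ is mixable.

\vspace{1mm}
\noindent\underline{\textbf{Case 3}}: $a-u<\vb d$, $H$ is uniform and $\vb\le\theta$. Rescale so that $[u,w]=[0,1]$, and put $\alpha=a$ and $\beta=1-b$. If $\beta\ge\vb$, apply Case 1 after the reflection $x\mapsto1-x$. So assume $\alpha,\beta<\theta$.

The convex order gives $p\le2\alpha$ and $1-p\le2\beta$. Hence $\sigma\triangleq\alpha+\beta\in[1/2,1)$. Equality of the means gives $p=(1/2-\beta)/(1-\sigma)$. Put
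\[
L=1/\theta=1+\sqrt2,\qquad r=L\alpha,\qquad l=1-L\beta ,
\]
so that $0<l<p<r<1$.

Consider nonincreasing functions $g:[0,1]\to[0,1]$ that equal $1$ on $[0,l]$, vanish on $(r,1]$ and have integral $p$. The choice $g_0=\mathbf 1_{[0,p]}$ has $\int xg_0=p^2/2\le p\alpha$. The choice $g_1$ that is constant on $(l,r]$ has $2\int xg_1=(l+r)p-lr$. Expanding, we find
\begin{equation}\label{eq:poly}
2(1-\sigma)\Big(\int xg_1-p\alpha\Big)=\Big(\sigma-\frac12\Big)(L\sigma-1)+\alpha\beta\,\big[L^2(1-\sigma)-2L+2\big].
\end{equation}
If the bracket is nonnegative, then so is \eqref{eq:poly}. Otherwise, \eqref{eq:poly} is at least its value when $\alpha\beta$ is replaced by $z^2$, where $z=\sigma/2$. Since $L+1=\sqrt2L$, that value is
\[
\Big(\frac12-z\Big)\big(1-2(L+1)z+2L^2z^2\big)=\Big(\frac12-z\Big)\big(1-\sqrt2Lz\big)^2\ge0 .
\]

Some convex combination $g$ of $g_0$ and $g_1$ therefore has $\int xg=p\alpha$. Let $H_-$ and $H_+$ have densities $g/p$ and $(1-g)/(1-p)$. The law $H_-$ is decreasing, with $c(H_-)=\alpha=\theta r$ and $d(H_-)\le r$. The reflection of $H_+$ is decreasing, with $c=\beta=\theta(1-l)$ and $d\le1-l$. Both are mixable by Lemma \ref{lem:WW}. This completes the proof of Theorem \ref{thm:coupling}.\qed

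\section{Equilibria under a common prior}\label{app:common}

This section proves Theorem \ref{thm:common}. Write $\phi=F^{N-1}$. We will construct $(a,X_1,\dots,X_n)$ with $a\sim\mu$ and $X_j\sim F$, such that $\phi$ is concave on $[0,\infty)$ and, almost surely,
\begin{equation}\label{eq:goal}
\sum_jv_jX_j=a,\qquad \min_jX_j>0\ \text{ if }a>0,\qquad \sum_jv_j\phi(X_j)=\phi(a).
\end{equation}
This suffices. Concavity makes $F$ continuous on $(0,\infty)$. Against $N-1$ opponents with marginals $F$, a bid $x>0$ wins with probability $\phi(x)$, and a zero bid earns a share of at most $\phi(0)$. By Jensen's inequality, type $a$ can earn at most $\phi(a)$, even in the Lotto game. By \eqref{eq:goal}, it earns this amount when $a>0$. Type $0$ has only one feasible allocation.

\subsection{Finitely supported priors}

Take $F=F_\mu$. The recursion maintains $\int_0^{y_h}Q\le I_h$ for all $h$, with equality at the ends of the blocks. The first value of $\gamma$ is positive. Suppose a step ends at $h$. Since $h$ is the largest minimizer, continuing \eqref{eq:Q} with the same $\gamma$ would give $\int_0^{y_{h'}}Q<I_{h'}$ for every $h'>h$. So the next value of $\gamma$ is larger. On the interval $[Q(y_i),Q(y_h)]$ of a block, $\phi$ is affine with slope $1/\gamma$. Hence $\phi$ is concave on $[0,\infty)$.

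Let $H$ be the law of $Q(U)$ with $U$ uniform on $(y_i,y_h)$. It is decreasing and atomless. By the criterion \eqref{eq:tight}, the conditional law of the types in the block is $\cx H$. If $N=2$, then $H$ is uniform.

For general $N$, take any $y'<y''$ in $[y_i,y_h]$. The function
\[
s\mapsto\frac{Q(y'+s(y''-y'))-Q(y')}{Q(y'')-Q(y')}
\]
is a polynomial of degree at most $N-1$ whose coefficients are nonnegative and sum to one. It is at least $s^{N-1}$ on $[0,1]$, so its integral is at least $1/N$. Thus $\kappa(H)\ge1/N$.

Theorem \ref{thm:coupling} now gives bids with marginals $H$ whose weighted sum has the law of the types in the block. We take this sum to be $a$. Since $\phi$ is affine on the support of $H$, \eqref{eq:goal} holds. Mixing over the blocks, and letting type $0$ bid zero, completes the construction.

We record one estimate for later use. For $0<x<\delta$,
\begin{equation}\label{eq:zero}
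\phi(x)\le\mu([0,\delta])^{N-1}+x/\delta .
\end{equation}
Indeed, at an endpoint $z$ of a block interval we have $F(z)\le\mu([0,z])$, because the types of earlier blocks are at most $z$. This proves \eqref{eq:zero} if $x$ lies beyond the last interval, or in an interval $[z,z']$ with $z'\le\delta$. If instead $z\le x<\delta<z'$, then $\phi(x)\le\phi(z)+(x-z)/(z'-z)\le\phi(z)+x/\delta$.

\subsection{Arbitrary priors}

Let finitely supported priors $\mu_t$ converge weakly to $\mu$, and take the strategies just constructed. Their joint laws are tight, because $X_j\le a/v_j$. Pass to a weakly convergent subsequence. In the limit, $a\sim\mu$, $\sum_jv_jX_j=a$, and all $X_j$ have one law $F$.

The functions $\phi_t=F_{\mu_t}^{N-1}$ are concave and converge to $\phi$ on a dense set. So $\phi$ is concave, and the convergence is locally uniform on $(0,\infty)$. In \eqref{eq:zero}, let $t\to\infty$, then $x\to0$, then $\delta\to0$. We obtain $F(0)\le\mu(\{0\})$. Type $0$ already accounts for this much mass at zero, so positive types almost surely make positive bids.

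Finally, realize the weak convergence as almost sure convergence, by Skorokhod's representation. On $\{a>0\}$, the last identity in \eqref{eq:goal} passes to the limit by local uniform convergence. On $\{a=0\}$ it is trivial.\qed

\section{Equilibria under different priors}\label{app:different}

This section proves Theorem \ref{thm:different}. It suffices to find Blotto strategies for $\mca$ and $\mcb$ whose marginals all equal concave distribution functions $F$ and $G$, respectively, with
\begin{equation}\label{eq:saddle}
\int G\,d\mu+\int F\,d\nu=1 .
\end{equation}
Indeed, Jensen's inequality then bounds the payoff of type $a$ by $G(a)$ and that of type $b$ by $F(b)$, even in the Lotto game. The two payoffs sum to one, so the profile is an equilibrium of both games and $\mca$ earns $\int G\,d\mu$. The games are constant-sum, so this payoff is unique.

Jensen's inequality also gives $F\in\mathcal K(\mu)$ and $G\in\mathcal K(\nu)$. A concave distribution function is a constant plus a mixture of the functions $\min\{x,t\}$. Therefore every $G'\in\mathcal K(\nu)$ satisfies
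\[
\int G'\,d\mu+\int F\,d\nu\ \ge\ \int G'\,dF+\int F\,dG'\ \ge\ 1 .
\]
It follows that $\int G\,d\mu=V(\mu,\nu)$.

The members of $\mathcal K(\delta_B)$ are the concave distribution functions with mean at most $B$. These are the laws of $SU$, where $U$ is uniform on $[0,1]$, $S\ge0$ is independent of $U$, and $\E S\le2B$. For such a law, $\int G\,d\mu=\E h(S)$. Since $h$ is nonincreasing, minimizing over $S$ gives \eqref{eq:onesided}.

We construct the strategies for finitely supported priors first.

\subsection{Candidate marginals}

Let $\mathcal S(\mu)$ be the set of laws of variables $X\ge0$ that can be coupled with $a\sim\mu$ so that $\E[X\mid a]\le a$. This set is convex and weakly compact, and it is closed under stochastic decrease. Let $\hat G$ denote the least concave majorant of $G$ on $[0,\infty)$. For $Y\sim G$ independent of $X$,
\[
\sup_{\mathcal S(\mu)}\Prob(X\ge Y)=\sup_{\mathcal S(\mu)}\Prob(X>Y)=\int\hat G\,d\mu .
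\]
The first probability is handled by the usual description of $\hat G(a)$ as the supremum of $\E G(X)$ subject to $\E X\le a$. For the second, use budget $a-\varepsilon$, add $\varepsilon$ to $X$, and let $\varepsilon\to0$.

The function $\Prob(X\ge Y)$ is affine in each law and upper semicontinuous in the law of $X$. The minimax theorem of Fan \cite{Fan} gives
\[
\max_{F\in\mathcal S(\mu)}\Big(1-\int\hat F\,d\nu\Big)=\inf_{G\in\mathcal S(\nu)}\int\hat G\,d\mu .
\]
The infimum is attained, because $\sup_{\mathcal S(\mu)}\Prob(X>Y)$ is lower semicontinuous in $G$.

Take optimizers $F$ and $G$. Choose one supporting line of $\hat F$ at each atom of $\nu$, and replace $F$ by the minimum of these lines and the constant $1$. The new distribution function is at least $\hat F$, so it remains in $\mathcal S(\mu)$. It agrees with $\hat F$ at the atoms of $\nu$. Treat $G$ in the same way.

Now $F$ and $G$ are concave and piecewise affine, and \eqref{eq:saddle} holds. Their slopes are at most $1/m$, because each line is nonnegative at $0$ and at most $1$ at a point of $[m,M]$. Let their supports be $[0,T_F]$ and $[0,T_G]$. Both integrals in \eqref{eq:saddle} are positive, so both are less than one, and $T_F,T_G>m$.

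Take independent couplings $(a,X)$ and $(b,Y)$ as in the definition of $\mathcal S$. Put $a'=\E[X\mid a]$ and $b'=\E[Y\mid b]$. Then
\[
1\le1+\Prob(X=Y)=\E G(X)+\E F(Y)\le\E G(a')+\E F(b')\le\E G(a)+\E F(b)=1 .
\]
Equality throughout gives the following facts, together with their analogues for $\mcb$.
\begin{enumerate}[label=(P\arabic*)]
\item $F(0)G(0)=0$.
\item For each type, $a'=a$ or $a'\ge T_G$. In particular, $a'\ge m$.
\item No type of $\mca$ bids on both sides of a kink $z>0$ of $G$. Hence $\E[X\mid X>z]\le M$ if $z<T_F$. The point $T_G$ counts as a kink.
\end{enumerate}

\begin{lemma}\label{lem:bounds}
We have $T_F,T_G\le2M$. Under the tail condition in (c), the densities of $F$ and $G$ are at least $\pi/(4M)$ on their supports.
\end{lemma}

\begin{proof}
By symmetry, assume $T_G\le T_F$. Suppose first that $T_G<T_F$. The largest type $b$ of $\mcb$ has $b'\le T_G<T_F$, so $b=b'\le T_G$ by (P2). By construction, $F$ is affine between this type and $T_F$. Then (P3) gives $(T_G+T_F)/2\le M$, so $T_F\le2M$. Under (c), the largest type is $M$, so $M\le T_G<T_F$ and this case cannot occur.

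Suppose now that $T_F=T_G=T$. Let $z$ be the largest kink of $F$ or $G$ in $(0,T)$, or let $z=0$ if there is none. Both laws have constant density on $(z,T)$. If $z>0$, apply (P3) to the opponent of a player whose law has the kink. If $z=0$, one of the two laws is uniform by (P1), and its mean is at most $M$. In both cases $(z+T)/2\le M$. Thus $T\le2M$, $z<M$ and $T-z\le2(M-z)$.

There is no atom at $T$, so $a'<T$, and (P2) gives $a'=a$. Let $f$ be the density of $F$ on $(z,T)$, which is its smallest density. Under (c),
\[
\frac{f\,(T-z)^2}{2}=\E(X-z)_+\ge\E(a-z)_+\ge\frac{\pi(M-z)^2}{2M}.
\]
Hence $f\ge\pi/(4M)$. The same argument applies to $G$.
\end{proof}

\subsection{Meeting the hard budget constraint}

Let $\mu'$ be the law of $a'$. Then $\mu'\cx F$, and $\mu'$ is supported in $[m,\infty)$. If $\mu'$ is attainable from $F$, we can let type $a$ draw its bids conditionally on $\sum_jv_jX_j=a'$. Since $a'\le a$, this is a Blotto strategy with marginals $F$. It remains to prove attainability, for both players. In all three cases $\vb T_F\le2M\vb\le m$, so the support assumption of Theorem \ref{thm:coupling} holds, and likewise for $\mcb$.

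\vspace{1mm}
\noindent\underline{\textbf{Case (a)}}: The prior $\nu$ has one atom, so $F$ has constant density on $(0,T_F)$, and Theorem \ref{thm:coupling} applies. For $\mcb$, we have $c(G)=b'\ge m\ge\vb T_G$, so $G$ is mixable.

\vspace{1mm}
\noindent\underline{\textbf{Case (c)}}: By Lemma \ref{lem:bounds}, the density of $F$ varies by a factor of at most $K=4M/(\pi m)$. If a function $g$ on $[0,1]$ has values in $[1,K]$, and $s=1/(1+\sqrt K)$, then
\[
\int_0^1(x-s)g(x)\,dx\ge\frac{(1-s)^2-Ks^2}2=0 .
\]
Hence $\kappa(F)\ge1/(1+\sqrt K)\ge\frac14\sqrt{\pi m/M}$, and the same bound holds for $G$. Since $\theta/4>1/10$, Theorem \ref{thm:coupling} applies to both players.

\vspace{1mm}
\noindent\underline{\textbf{Case (b)}}: We use the following decomposition.

\begin{lemma}\label{lem:greedy}
If $H$ is decreasing and $\lambda=\sum_{i=1}^kp_i\delta_{b_i}\cx H$, then $H=\sum_ip_iH_i$, where each $H_i$ is decreasing and has mean $b_i$.
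\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Write $\lambda=p\lambda_-+(1-p)\delta_b$, where $b$ is the largest atom. The convex order gives $e(0)\le b\le e(p)$. By Lemma \ref{lem:split}(i), $H=pH_-+(1-p)H^y$, where $H^y$ has mean $b$. It suffices to show that $\lambda_-\cx H_-$.

The two means agree, so we compare the functions $C_R(t)=\int(x-t)_+\,dR$. Let $l=\ell(H^y)$. For $t\le l$, we have $C_{H^y}(t)=b-t=C_{\delta_b}(t)$. Hence $C_\lambda(t)\le C_H(t)$ gives $C_{\lambda_-}(t)\le C_{H_-}(t)$. For $t\ge l$, we have
\[
C_{H_-}(t)=(1-y/p)\,C_{H^y}(t)\ge(1-y/p)(b-t)_+ ,
\]
with equality at $t=l$. The function $C_{\lambda_-}$ is convex, vanishes on $[b,\infty)$, and is at most $(1-y/p)(b-l)$ at $l$. It is therefore at most $(1-y/p)(b-t)_+$ for all $t\ge l$.
\end{proof}

Apply the lemma to $\mu'\cx F$. Every atom of $\mu'$ has mass at least $\pi$. If $\ell(H_i)=0$, then $c(H_i)\ge m$. Otherwise $H_i$ has a density bounded by $1/(\pi m)$, so $c(H_i)\ge\pi m/2$. Since $d(H_i)\le2M$ and $\vb\le\pi m/(4M)$, every $H_i$ is mixable. Thus $\mu'$ is attainable from $F$. The argument for $\mcb$ is the same.

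\subsection{Arbitrary priors}

In cases (a) and (c), round the budgets up to finer and finer finite grids in $[m,M]$ that contain $M$ and, in case (a), also $B$. The hypotheses are preserved. The strategies constructed above are supported in a fixed compact set, and their marginal distribution functions are $1/m$-Lipschitz on $[0,\infty)$. Along a subsequence, the strategies converge weakly and these functions converge uniformly on $[0,\infty)$. The constraint \eqref{eq:hard}, concavity and \eqref{eq:saddle} all pass to the limit. This completes the proof of Theorem \ref{thm:different}.\qed

\end{appendices}

\end{document}
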